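\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\BS}{\mathbb{S}^1}
\newcommand{\DF}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gam}{\Gamma}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{The one-ended almost planar Cayley graphs are planes or one-dimensional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a one-ended, locally finite, quasi-transitive graph that can be drawn with a bounded number of crossings per edge is quasi-isometric to the Euclidean or the hyperbolic plane, unless its asymptotic dimension is~1. No bound on the length of its relators is assumed. It follows that the $k$-planar conjecture of Georgakopoulos and Papasoglu holds for all finitely generated linear groups in characteristic~0 and all finitely generated locally indicable groups, finitely presented or not.
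\end{abstract}

\section{Introduction}

The finitely generated groups with a planar Cayley graph were described by Georgakopoulos and Hamann \cite{GH} in terms of their presentations. Here we are concerned with the groups that arise when some crossings are tolerated. A graph is \emph{$k$-planar} if it has a drawing in $\R^2$ in which each edge crosses at most $k$ others, and \emph{almost planar} if it is $k$-planar for some~$k$. Among graphs of bounded degree this property is invariant under quasi-isometries \cite{BS}, so it makes sense to speak of almost planar groups. The obvious examples are the \emph{virtually planar} groups, i.e.\ those having a subgroup of finite index with a locally finite planar Cayley graph.

Georgakopoulos and Papasoglu \cite[Problem~9.4]{GP} asked whether every almost planar, locally finite, quasi-transitive graph is quasi-isometric to a planar graph; see also \cite[Conjecture~6.1]{EG}. This has become known as the \emph{$k$-planar conjecture}. By a theorem of MacManus \cite{Mac23}, for a finitely generated group it says that almost planar implies virtually planar. The conjecture follows from \cite{BS} for amenable groups, as explained in \cite{MMS}. The strongest result we know of is due to Mackay, MacManus and Spriano \cite{MMS}, who proved it for coarsely simply connected graphs, and in particular for finitely presented groups. They also showed that every one-ended almost planar quasi-transitive graph is quasi-isometric to $\R^2$ or admits a \emph{regular} (that is, Lipschitz and bounded-to-one) map into the hyperbolic plane $\HH$. They left open whether such a map can be improved to a quasi-isometry without coarse simple connectedness.

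We show that the asymptotic dimension alone decides this. Our main result is:

\begin{thm}\label{mainthm}
A one-ended, locally finite, quasi-transitive graph is quasi-isometric to $\R^2$ or $\HH$ if and only if it is almost planar and its asymptotic dimension is not~$1$.
\end{thm}

The work lies in the following statement, in which the number of ends is arbitrary.

\begin{thm}\label{thmH}
Let $G$ be a connected, locally finite, quasi-transitive graph that admits a regular map into $\HH$. Then $G$ has asymptotic dimension at most~$1$ or is quasi-isometric to~$\HH$.
\end{thm}

A one-ended, coarsely simply connected, quasi-transitive graph never has asymptotic dimension~1, so Theorem~\ref{mainthm} contains the one-ended case of \cite{MMS}. Dimension~1 can also be excluded by algebraic means that have nothing to do with finite presentability. This settles the conjecture for several large classes of groups, with any number of ends.

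\begin{thm}\label{thmgroups}
Let $\Gam$ be a finitely generated group with a subgroup of finite index whose group algebra over some field embeds in a division ring. If $\Gam$ is almost planar, then it is virtually planar. This applies in particular if $\Gam$ is
\begin{enumerate}[\rm (i)]
\item linear over a field of characteristic~$0$, or
\item locally indicable, or
\item torsion-free and satisfies the strong Atiyah conjecture over~$\mathbb C$.
\end{enumerate}
\end{thm}

These results fall short of the full conjecture. They say nothing about inaccessible graphs, and they leave the one-ended graphs of asymptotic dimension~1 undecided; see Section~\ref{secFR}.

\subsection{Sheets}

Our approach bears some resemblance to the planarity proof in \cite{GH}. There, each closed walk induced by a relator is given an inside and an outside. This information is extended to all cycles by writing them as sums of relators, and a planar embedding is extracted from it. We also keep track of what lies inside the sums of short closed walks. Our difficulty is that the short closed walks need not generate the others, so that no Cayley complex is available to work with.

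Suppose that $G$ is mapped into $\HH$, and let $z\in\HH$. Far from $z$, the angle at which a vertex is seen from $z$ changes little along each edge. We say that $G$ \emph{encloses} $z$ if this angle cannot be extended to the vertices near $z$ so that it still changes by less than a fixed $\eps$ along each edge. An extension would have total increment $0$ along each closed walk of length at most $2\pi/\eps$, and hence along each sum of such walks. Thus $z$ is enclosed whenever it lies inside a distant cycle that is a sum of short relators. Unlike the latter condition, being enclosed is tied to the asymptotic dimension, because it bounds the increments.

A \emph{sheet} is a regular map that encloses every point, in a uniform sense. We prove that if $G$ has dimension at least~2, then every regular map has a sheet among its limits. Each sheet comes close to every point of $\HH$, so only boundedly many of them can be laid on top of each other. In a highest such stack no sheet can bring distant vertices close together, since this would produce one more sheet. The sheets of that stack are therefore quasi-isometries.

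Passing to limits in order to reduce the multiplicity of a map is an idea of David and Semmes \cite{DS}. Bonk and Kleiner \cite{BK} combined it with stable values of maps, and \cite{MMS} carried their method over to simply connected 2-complexes mapping into~$\HH$. Enclosed points are our replacement for stable values, and allow us to do without the complex. Describing the asymptotic dimension by extensions of slowly varying maps into spheres goes back to Dranishnikov; see \cite{BD}.

\medskip
The paper is organised as follows. Section~\ref{secdefs} fixes our terminology, and Section~\ref{secsheets} introduces sheets. We prove Theorem~\ref{thmH} in Section~\ref{secproof}. Graphs and groups of dimension~1 are the subject of Section~\ref{secdim1}. Theorems~\ref{mainthm} and~\ref{thmgroups} are deduced in Section~\ref{secConc}, and Section~\ref{secFR} contains some problems.

\section{Definitions}\label{secdefs}

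\subsection{Graphs and regular maps}

The letter $G$ always denotes a connected, locally finite graph that is \emph{quasi-transitive}, i.e.\ its automorphism group has finitely many orbits of vertices. We write $d$ for the distance both in $G$ and in $\HH$.

For $K\geq 1$, a map $\varphi\colon V(G)\to\HH$ is \emph{$K$-regular} if $d(\varphi(u),\varphi(v))\leq K$ for every edge $uv$, and each open ball of radius~1 contains the images of at most $K$ vertices. It is \emph{regular} if it is $K$-regular for some~$K$. We let $\nu(t)$ be the number of open balls of radius~1 needed to cover a closed ball of radius $t$ in~$\HH$.

We will use the following two results.

\begin{thm}[\cite{MMS}]\label{MMS1}
If $G$ is one-ended and almost planar, then $G$ is quasi-isometric to $\R^2$ or admits a regular map into $\HH$.
\end{thm}

\begin{thm}[\cite{MMS}]\label{MMS2}
Every finitely presented almost planar group is virtually planar.
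\end{thm}

We also need that finitely generated subgroups of almost planar groups are almost planar. This follows from \cite[Theorem~1.8]{BS}; see \cite[Section~2.3]{MMS}.

\subsection{Asymptotic dimension}

For a positive integer $D$, a \emph{$D$-partition} of $G$ is a partition of $V(G)$ into classes of uniformly bounded diameter, such that each vertex set of diameter at most $D$ meets at most two classes. We have $\asdim G\leq 1$ if and only if $G$ has a $D$-partition for every~$D$. The asymptotic dimension is invariant under quasi-isometries and does not increase when passing to subgroups. It is $2$ for $\R^2$ and $\HH$, and positive for every infinite connected locally finite graph. For all this see~\cite{BD}.

\subsection{Angles in the hyperbolic plane}

We use the upper half-plane model, with base point $o=(0,1)$. The maps $(x,y)\mapsto(ax+b,ay)$ with $a>0$ are isometries, which we call \emph{affine}. They act transitively on $\HH$. For $z=(x_0,y_0)$ and $p=(x,y)$ let
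\[
\chi_z(p):=\Big(\arsinh\frac{x-x_0}{y},\ \log\frac{y}{y_0}\Big)\in\R^2 .
\]
The first coordinate is the signed distance of $p$ from the vertical geodesic through~$z$. The second is its signed distance from the horizontal horocycle through~$z$. In particular, both are 1-Lipschitz. Let $|p|_z$ be the larger of their absolute values, and let
\[
Q(z,r):=\{p\in\HH \mid |p|_z\leq r\}.
\]
Walking from $p$ to the nearest point of the vertical geodesic and from there to $z$, we see that
\begin{equation}\label{eqnorm}
|p|_z\leq d(p,z)\leq 3|p|_z .
\end{equation}

For $p\neq z$ let $\alpha_z(p)\in\BS:=\R/2\pi\Z$ be the argument of the vector $\chi_z(p)$. We write $\|\cdot\|$ for the distance from $0$ in $\BS$. If $d(p,q)\leq K$, then the Euclidean distance between $\chi_z(p)$ and $\chi_z(q)$ is at most $\sqrt2K$. Therefore
\begin{equation}\label{eqangle}
\|\alpha_z(p)-\alpha_z(q)\|\leq 3K/r \quad\text{ whenever } d(p,q)\leq K \text{ and } |p|_z\geq r\geq 2K.
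\end{equation}
Every affine isometry $A$ satisfies $\chi_{Az}(Ap)=\chi_z(p)$, and so it preserves all these notions.

\section{Sheets}\label{secsheets}

Throughout this section and the next we fix $G$, a real $K\geq1$ and a positive integer $D$, and we put
\[
\eps:=1/D \qquad\text{and}\qquad r_0:=4KD .
\]
By \eqref{eqangle}, if $\varphi$ is $K$-regular, then $\alpha_z\circ\varphi$ changes by less than $\eps$ along each edge whose ends are mapped outside $Q(z,r_0)$.

\subsection{Enclosed points}

Let $\varphi$ be a $K$-regular map, $H$ a subgraph of $G$, $z\in\HH$ and $r\geq r_0$. An \emph{angle function} for $(H,z,r)$ is a map $\theta\colon V(H)\to\BS$ such that
\begin{enumerate}[({A}1)]
\item $\theta(v)=\alpha_z(\varphi(v))$ whenever $\varphi(v)\notin Q(z,r)$, and
\item $\|\theta(u)-\theta(v)\|<\eps$ for every edge $uv$ of $H$.
\end{enumerate}

\begin{defi}
We say that $H$ \emph{encloses $z$ at radius $r$} (under $\varphi$) if there is no angle function for $(H,z,r)$. A $K$-regular map is a \emph{sheet} if, under this map, $G$ encloses every point of $\HH$ at every radius $r\geq r_0$.
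\end{defi}

Let $s(r):=K\nu(3r+3K)$.

\begin{lem}\label{basic}
Suppose that $H$ encloses $z$ at radius $r$. Then
\begin{enumerate}[\rm (i)]
\item every subgraph of $G$ containing $H$ encloses $z$ at every radius in $[r_0,r]$;
\item some vertex of $H$ is mapped into $Q(z,r_0)$;
\item some connected subgraph of $H$, which is mapped into $Q(z,r+K)$ and has at most $s(r)$ vertices, encloses $z$ at radius~$r$.
\end{enumerate}
\end{lem}
\begin{proof}
An angle function remains one when we restrict it to a subgraph or increase the radius, which proves (i). If (ii) failed, then $\alpha_z\circ\varphi$ would be an angle function for $(H,z,r)$.

For (iii), let $H'$ consist of the vertices of $H$ that are mapped into $Q(z,r)$, together with the edges of $H$ at these vertices and the other ends of those edges. Suppose that each component of $H'$ has an angle function for $z$ and $r$. Extend these functions by $\alpha_z\circ\varphi$ to the rest of $H$. Every edge of $H$ outside $H'$ has both ends mapped outside $Q(z,r)$, and so it satisfies (A2). We have thus obtained an angle function for $(H,z,r)$, a contradiction. Hence some component of $H'$ encloses $z$ at radius~$r$. It is mapped into $Q(z,r+K)$, and so it has at most $s(r)$ vertices by \eqref{eqnorm}.
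\end{proof}

To recognise a sheet, it suffices to look at one point.

\begin{lem}\label{onepoint}
If $G$ encloses $o$ at every radius $r\geq r_0$ under the $K$-regular map $\varphi$, then $\varphi$ is a sheet.
\end{lem}
\begin{proof}
Suppose that $\theta$ is an angle function for $(G,z,r)$. We will turn it into an angle function for $(G,o,2T)$, where $T$ is large.

Let $\Pi$ be the compact, possibly degenerate, rectangle with sides parallel to the axes that has $o$ and $z$ as opposite corners. If $p\notin\Pi$, then there is a coordinate in which $\chi_o(p)$ and $\chi_z(p)$ are both positive or both negative. So these vectors do not point in opposite directions, and there is a continuous function $\beta\colon\HH\setminus\Pi\to(-\pi,\pi)$ with $\alpha_o=\alpha_z+\beta$ modulo $2\pi$.

Let $T\geq r_0$ be so large that $Q(o,T-K)$ contains $\Pi$ and $Q(z,r)$. Define
\[
\lambda(p):=\min\big\{1,\max\{0,\ |p|_o/T-1\}\big\}
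\]
and
\[
\theta'(v):=\theta(v)+\lambda(\varphi(v))\,\beta(\varphi(v)),
\]
where the second summand is $0$ if $\lambda(\varphi(v))=0$. If $\varphi(v)\notin Q(o,2T)$, then $\theta'(v)=\alpha_o(\varphi(v))$, and so (A1) holds.

Let $uv$ be an edge. If $\lambda$ vanishes at $\varphi(u)$ and $\varphi(v)$, then $\theta'$ satisfies (A2) on $uv$ because $\theta$ does. Otherwise the geodesic segment between $\varphi(u)$ and $\varphi(v)$ avoids $Q(o,T-K)$. By \eqref{eqnorm}, its points $p$ satisfy $|p|_z\geq (T-K-d(o,z))/3$. By \eqref{eqangle}, both $\alpha_o$ and $\alpha_z$ vary by $O(1/T)$ on this segment. Since $\beta$ is continuous there, it varies by $O(1/T)$ too, and so does $\lambda$. Moreover, $\theta$ agrees with $\alpha_z\circ\varphi$ at $u$ and $v$. Hence $\|\theta'(u)-\theta'(v)\|=O(1/T)$, with a constant independent of the edge. For large $T$ this is less than $\eps$, and then $G$ does not enclose $o$ at radius $2T$.
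\end{proof}

\subsection{Limits}

Let $(\varphi_n)$ be a sequence of $K$-regular maps, and let $(w_n)$ be a sequence of vertices for which the points $\varphi_n(w_n)$ stay in a bounded set. As $G$ is quasi-transitive, after passing to a subsequence there are a vertex $w$ and automorphisms $\gamma_n$ of $G$ with $\gamma_n(w)=w_n$. For each vertex $v$ the points $\varphi_n(\gamma_n(v))$ then stay in a bounded set. So, after passing to a further subsequence, the maps $\varphi_n\circ\gamma_n$ converge pointwise. We call any map obtained in this way a \emph{limit of $(\varphi_n)$ along $(w_n)$}. Every limit is $K$-regular; here we use that the balls in the definition of regularity are open.

Different parts of $G$ that are mapped near $o$ may drift apart in $G$ as $n$ grows, and a limit retains only one of them. The next lemma tells us which one to follow.

\begin{lem}\label{limit}
Let $(\varphi_n)$ be a sequence of $K$-regular maps such that $G$ encloses $o$ at radius $r_0+n$ under $\varphi_n$. Then there are vertices $w_n$ with $\varphi_n(w_n)\in Q(o,r_0+K)$ such that every limit of $(\varphi_n)$ along $(w_n)$ is a sheet.
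\end{lem}
\begin{proof}
Applying (i) and (iii) of Lemma~\ref{basic} repeatedly, we find connected subgraphs
\[
H_{n,n}\supseteq H_{n,n-1}\supseteq\ldots\supseteq H_{n,0}
\]
such that $H_{n,i}$ encloses $o$ at radius $r_0+i$ under $\varphi_n$, is mapped into $Q(o,r_0+i+K)$, and has at most $s(r_0+i)$ vertices. Let $w_n$ be a vertex of $H_{n,0}$.

Let $\psi$ be a limit along $(w_n)$, say of the maps $\psi_n=\varphi_n\circ\gamma_n$ with $\gamma_n(w)=w_n$. Fix $i\geq1$, and let $B$ be the finite subgraph of $G$ induced by the ball of radius $s(r_0+i)$ around~$w$. For $n\geq i$ it contains $\gamma_n^{-1}(H_{n,i})$. Thus $B$ encloses $o$ at radius $r_0+i$ under $\psi_n$.

Suppose that $\theta$ is an angle function for $(G,o,r_0+i-1)$ under $\psi$. For $v\in V(B)$ and large $n$ let
\[
\theta_n(v):=\begin{cases}\theta(v)&\text{if }\psi(v)\in Q(o,r_0+i-1),\\ \alpha_o(\psi_n(v))&\text{otherwise.}\end{cases}
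\]
Then $\theta_n$ converges to $\theta$ on $B$. As $B$ is finite and the inequality in (A2) is strict, $\theta_n$ satisfies (A2) for large $n$. For large $n$ we also have $\psi_n(v)\in Q(o,r_0+i)$ for all $v$ falling under the first case. So $\theta_n$ is an angle function for $(B,o,r_0+i)$ under $\psi_n$, a contradiction.

Since $i$ was arbitrary, $G$ encloses $o$ at every radius under $\psi$, and $\psi$ is a sheet by Lemma~\ref{onepoint}.
\end{proof}

\section{Proof of the rigidity of regular maps into $\HH$}\label{secproof}

In this section we prove Theorem~\ref{thmH}. So we assume that $G$ admits a regular map into $\HH$ and that $\asdim G\geq2$. We choose $K$ so that some $K$-regular map exists, and $D$ so that $G$ has no $D$-partition.

\subsection{Every regular map encloses a point}

\begin{lem}\label{exists}
For every $K$-regular map $\varphi$ and every $r\geq r_0$, there is a point of $\HH$ that $G$ encloses at radius~$r$.
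\end{lem}
\begin{proof}
Suppose not, and choose an angle function $\theta_z$ for $(G,z,r)$ for each $z\in\HH$. We will construct a $D$-partition of $G$. To this end we pull back a brick wall in $\HH$, and use the $\theta_z$ to repair it at the points where three bricks meet.

Let $q$ be a large even integer. For $i,j\in\Z$ we define the \emph{brick}
\[
\big\{(x,y) \;\big|\; (i-\tfrac12)q^{j+2}\leq x<(i+\tfrac12)q^{j+2},\ \ q^j\leq y<q^{j+1}\big\}.
\]
The bricks partition $\HH$. They are bounded, and any two are isometric. The bricks with a given $j$ form a \emph{row}, in which consecutive bricks are separated by vertical \emph{walls}. We call the endpoints of the walls \emph{junctions}.

Consider the junctions on the horocycle $y=q^j$. Those that belong to walls above it have $x\in q^{j+1}\Z$, because $q$ is even. Those that belong to walls below it have $x\in q^{j+1}(\Z+\frac12)$. Hence the $x$-coordinates of any two of them differ by at least $qy/2$. Thus, if $q$ is large enough compared to $r$, we have the following.
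\begin{enumerate}[(B1)]
\item The sets $Q(z,3r)$, for $z$ a junction, are pairwise disjoint.
\item For each junction $z$, the set $Q(z,3r)$ meets exactly three bricks. They correspond to a partition of $\BS$ into three arcs, of lengths $\pi,\pi/2,\pi/2$, in such a way that a point $p\neq z$ of $Q(z,3r)$ lies in the brick whose arc contains $\alpha_z(p)$.
\item A subset of $\HH$ of diameter at most $r$ meets at most two rows, and at most two bricks of each row. If it meets two rows, or two bricks of one row, then these are consecutive.
\end{enumerate}

We now assign a brick to each vertex $v$ of $G$. If $\varphi(v)\in Q(z,r)$ for a junction $z$, then $v$ is assigned the brick at $z$ whose arc contains $\theta_z(v)$. Every other vertex $v$ is assigned the brick containing $\varphi(v)$. By (A1), (B1) and (B2), the first rule in fact describes the brick of every vertex that is mapped into $Q(z,3r)$. We claim that
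\begin{equation}\label{eqtwo}
\text{each vertex set $X$ of diameter at most $D$ is assigned at most two bricks.}
\end{equation}
Note that $\varphi(X)$ has diameter at most $KD\leq r$.

Suppose first that $\varphi(X)$ meets $Q(z,r)$ for some junction $z$. Then $\varphi(X)\subseteq Q(z,3r)$. By (A2), any two values of $\theta_z$ on $X$ are less than $D\eps=1$ apart. So these values lie in an arc of length less than~1, and such an arc cannot meet all three arcs of (B2).

Now suppose that $\varphi(X)$ avoids $Q(z,r)$ for all junctions $z$. Then the bricks assigned to $X$ are those that $\varphi(X)$ meets. If there are three of them, then by (B3) the set $\varphi(X)$ meets two consecutive bricks of one row, as well as a neighbouring row. Let $z$ be the junction where the wall between those two bricks meets the horocycle between those two rows. Each coordinate of $\chi_z$ takes both a non-negative and a non-positive value on $\varphi(X)$. As these coordinates are 1-Lipschitz, we have $\varphi(X)\subseteq Q(z,r)$, contrary to our assumption. This proves \eqref{eqtwo}.

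By \eqref{eqnorm}, each vertex is mapped within distance $3r$ of its brick. As $\varphi$ is regular, there is a number $M$ such that each brick is assigned to at most $M$ vertices. Consider the equivalence relation on $V(G)$ generated by the pairs of vertices that have the same brick and are at most $D$ apart. Its classes have diameter at most $MD$. A set $X$ as in \eqref{eqtwo} meets at most one class for each brick assigned to it. So the classes form a $D$-partition, contradicting the choice of~$D$.
\end{proof}

\subsection{From sheets to quasi-isometries}

We call a tuple $(\varphi_1,\ldots,\varphi_m)$ of $K$-regular maps \emph{compatible} if, for each open ball of radius~1, there are at most $K$ pairs $(i,v)$ such that $\varphi_i(v)$ lies in that ball. Compatibility is preserved when we apply one isometry of $\HH$ to all the maps. It is also preserved when we take limits of all the maps over a common subsequence, each along its own sequence of vertices.

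A \emph{stack} of \emph{height} $m$ is a compatible $m$-tuple of sheets; we allow $m=0$. Put $R:=3r_0$. By Lemma~\ref{basic}\,(ii) and \eqref{eqnorm},
\begin{equation}\label{eqdense}
\text{the image of each sheet has distance at most $R$ from every point of $\HH$.}
\end{equation}
Thus no stack is higher than $K\nu(R)$. From now on, $m$ denotes the greatest height of a stack.

\begin{lem}\label{full}
If $(\varphi_1,\ldots,\varphi_m)$ is a stack, then there is no $K$-regular map $\psi$ such that $(\varphi_1,\ldots,\varphi_m,\psi)$ is compatible. In particular, $m\geq1$.
\end{lem}
\begin{proof}
Suppose that $\psi$ exists. By Lemma~\ref{exists}, for each $n\in\N$ there is a point $z_n$ that $G$ encloses at radius $r_0+n$ under $\psi$. It is also enclosed at that radius under each $\varphi_i$, since these maps are sheets. Let $A_n$ be the affine isometry with $A_nz_n=o$. Then Lemma~\ref{limit} applies to each of the $m+1$ sequences $(A_n\varphi_1),\ldots,(A_n\varphi_m)$ and $(A_n\psi)$. Taking limits over a common subsequence, we obtain a stack of height $m+1$, which is impossible.

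If $m$ were $0$, then any $K$-regular map could serve as $\psi$.
\end{proof}

\begin{lem}\label{inj}
Let $(\varphi_1,\ldots,\varphi_m)$ be a stack. Then there is a number $L$ such that $d(u,v)\leq L$ for all vertices $u,v$ with $d(\varphi_1(u),\varphi_1(v))\leq 2R+1$.
\end{lem}
\begin{proof}
Suppose that there are vertices $u_n,v_n$ with $d(\varphi_1(u_n),\varphi_1(v_n))\leq2R+1$ and $d(u_n,v_n)\to\infty$. Let $A_n$ be the affine isometry that maps $\varphi_1(u_n)$ to~$o$. Each $A_n\varphi_i$ is a sheet, and so Lemma~\ref{limit} provides a sequence of vertices $(w_n^i)$ for each of the sequences $(A_n\varphi_i)$.

The vertex $w_n^1$ cannot be close to both $u_n$ and $v_n$. So we can choose $x_n\in\{u_n,v_n\}$ with $d(x_n,w^1_n)\to\infty$. The points $A_n\varphi_1(x_n)$ stay within distance $2R+1$ of $o$. Over a common subsequence, take a limit $\varphi_i'$ of $(A_n\varphi_i)$ along $(w_n^i)$ for each $i$, and a limit $\psi$ of $(A_n\varphi_1)$ along $(x_n)$. Then $(\varphi_1',\ldots,\varphi_m')$ is a stack.

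We claim that $(\varphi_1',\ldots,\varphi_m',\psi)$ is compatible. Suppose that an open ball of radius~1 contains $K'>K$ image points of these maps, counted with multiplicity. For large $n$ it contains the $K'$ points that approximate them. Those approximating values of $\varphi_1'$ are images under $A_n\varphi_1$ of vertices at bounded distance from $w_n^1$. Those approximating values of $\psi$ are images under $A_n\varphi_1$ of vertices at bounded distance from $x_n$. For large $n$, no vertex is of both kinds. So our ball contains $A_n\varphi_i(v)$ for $K'$ distinct pairs $(i,v)$, although $(A_n\varphi_1,\ldots,A_n\varphi_m)$ is compatible. This proves our claim, which contradicts Lemma~\ref{full}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmH}]
Let $\varphi$ be the first sheet of a stack of height $m$, and let $L$ be as in Lemma~\ref{inj}. The map $\varphi$ is $K$-Lipschitz, and its image is coarsely dense by \eqref{eqdense}.

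Given vertices $u,v$, divide the geodesic from $\varphi(u)$ to $\varphi(v)$ into at most $d(\varphi(u),\varphi(v))+1$ segments of length at most~1. For each endpoint of a segment choose a vertex that is mapped within distance $R$ of it, choosing $u$ for the first and $v$ for the last. By Lemma~\ref{inj}, consecutive chosen vertices are at most $L$ apart. Hence $d(u,v)\leq L\,d(\varphi(u),\varphi(v))+L$, and $\varphi$ is a quasi-isometry.
\end{proof}

\section{Graphs of asymptotic dimension 1}\label{secdim1}

The proof in \cite{GH} passes from the relators to arbitrary cycles by using that the former generate the latter. In this section we show that a one-ended graph of dimension~1 violates even a weak form of this principle, and that the weak form holds for the groups of Theorem~\ref{thmgroups}.

Let $\F$ be a field. A \emph{cochain} on $G$ is an $\F$-valued function $c$ on the oriented edges with $c(vu)=-c(uv)$. For a walk $W$ we write $c(W)$ for the sum of $c$ along~$W$. We say that \emph{short walks suffice} in $G$ over $\F$ if there is an $N\geq 1$ with the following property: every finitely supported cochain that vanishes on the closed walks of length at most $N$ vanishes on all closed walks.

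For example, short walks suffice over $\F_2$ if the cycle space of $G$ is generated by cycles of bounded length, and so in particular if $G$ is coarsely simply connected. The next lemma is thus a variant of the theorem that finitely presented groups of asymptotic dimension~1 are virtually free \cite{FW,Gen}.

\begin{lem}\label{dim2}
If $G$ is one-ended and short walks suffice in $G$ over some field, then $\asdim G\geq2$.
\end{lem}
\begin{proof}
Let $N$ be as above, and suppose that $G$ has an $N$-partition. For distinct classes $U,U'$ let $c_{U,U'}$ be the cochain that is $1$ on the edges directed from $U$ to $U'$, is $-1$ on their reverses, and vanishes elsewhere. Its support is finite. A closed walk of length at most $N$ that uses a $U$--$U'$ edge stays inside $U\cup U'$, and so it passes from $U$ to $U'$ as often as from $U'$ to $U$. Hence each $c_{U,U'}$ vanishes on all closed walks.

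Being infinite, locally finite and quasi-transitive, $G$ contains a geodesic double ray $P=\ldots v_{-1}v_0v_1\ldots$. Let $Y$ be the union of the classes that contain some $v_i$ with $i\leq0$. As the classes have bounded diameter, $v_i\notin Y$ for all large~$i$. So $P$ leaves $Y$ finitely often, and once more often than it enters $Y$. In other words,
\[
\sum_{U\subseteq Y,\ U'\not\subseteq Y}c_{U,U'}(P)=1,
\]
with only finitely many non-zero summands. Choose $U,U'$ with $c_{U,U'}(P)\neq0$.

Since $G$ is one-ended, there is an $n$ such that all $v_i$ with $|i|\geq n$ lie in the same component of $G-(U\cup U')$. Join $v_n$ to $v_{-n}$ inside that component. Together with $v_{-n}Pv_n$ this gives a closed walk $W$ with $c_{U,U'}(W)=c_{U,U'}(P)\neq0$, a contradiction.
\end{proof}

We now replace finite presentability by finite dimensionality over a division ring. Kropholler, Linnell and L\"uck \cite{KLL} used the Atiyah conjecture for a similar purpose in their study of groups of homological dimension~1.

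\begin{lem}\label{divring}
Let $\Gam$ be a finitely generated group such that $\F\Gam$ is a subring of a division ring $\DF$. Then $\Gam$ is torsion-free, and short walks suffice over $\F$ in its locally finite Cayley graphs.
\end{lem}
\begin{proof}
An element $g\neq1$ of finite order $n$ would give the zero divisors $1-g$ and $1+g+\ldots+g^{n-1}$. So $\Gam$ is torsion-free, and it acts freely on the edges of any Cayley graph $G$ of it. If $G$ is locally finite, then the finitely supported 1-chains of $G$ over $\F$ form a free left $\F\Gam$-module of finite rank, say $(\F\Gam)^k$. We regard it as a subset of the left vector space $\DF^k$.

Every closed walk defines a 1-chain. The subspace of $\DF^k$ spanned by these chains has finite dimension, and so it is spanned by the chains of the closed walks of length at most $N$, for some~$N$.

Let $c$ be a finitely supported cochain that vanishes on the closed walks of length at most $N$. For a 1-chain $a$ put
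\[
\hat c(a):=\sum_{g\in\Gam}c(g^{-1}a)\,g\ \in\F\Gam ,
\]
which is a finite sum. We have $\hat c(ha)=h\,\hat c(a)$ for all $h\in\Gam$. Thus $\hat c$ is a homomorphism of left $\F\Gam$-modules, and it extends to a linear map $\DF^k\to\DF$. Translates of closed walks are closed walks of the same length, so $\hat c$ vanishes on the closed walks of length at most~$N$. By the choice of $N$ it vanishes on all closed walks. So does $c$, since $c(a)$ is the coefficient of the identity in $\hat c(a)$.
\end{proof}

\section{Conclusions}\label{secConc}

It remains to combine the results of the last two sections.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $G$ be one-ended and almost planar with $\asdim G\neq1$. As $G$ is infinite, we have $\asdim G\geq2$. By Theorem~\ref{MMS1}, $G$ is quasi-isometric to $\R^2$ or admits a regular map into $\HH$. In the latter case it is quasi-isometric to $\HH$ by Theorem~\ref{thmH}.

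Conversely, $\R^2$ and $\HH$ have asymptotic dimension~2 and are quasi-isometric to planar graphs of bounded degree. So a graph $G$ quasi-isometric to either of them has dimension~2 and is almost planar.
\end{proof}

Recall that a finitely generated group is \emph{accessible} if it is the fundamental group of a finite graph of groups whose edge groups are finite and whose vertex groups, which are then finitely generated, have at most one end.

\begin{cor}\label{coracc}
Let $\Gam$ be an accessible, almost planar group with no finitely generated one-ended subgroup of asymptotic dimension~$1$. Then $\Gam$ is virtually planar.
\end{cor}
\begin{proof}
Each infinite vertex group of a decomposition as above is one-ended and almost planar. By Theorem~\ref{mainthm} it is quasi-isometric to $\R^2$ or $\HH$, and hence finitely presented. So $\Gam$ is finitely presented, and Theorem~\ref{MMS2} applies.
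\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmgroups}]
Let $\Gam'$ be a subgroup of finite index such that $\F\Gam'$ embeds in a division ring. By Lemma~\ref{divring}, $\Gam'$ is torsion-free. By the theorems of Grushko and Stallings it is therefore a free product of a free group and finitely many one-ended groups, and so it is accessible. The group algebra of each subgroup of $\Gam'$ embeds in the same division ring. So by Lemmas~\ref{dim2} and~\ref{divring}, no finitely generated one-ended subgroup of $\Gam'$ has dimension~1. If $\Gam$ is almost planar, then $\Gam'$, and with it $\Gam$, is virtually planar by Corollary~\ref{coracc}.

We check that the groups in (i)--(iii) satisfy our hypothesis. For a torsion-free group satisfying the strong Atiyah conjecture over $\mathbb C$, the algebra $\mathbb C\Gam$ embeds in a division ring \cite{Lin}. Locally indicable groups are torsion-free and satisfy that conjecture \cite{JL}.

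Finally, let $\Gam$ be a finitely generated subgroup of $\mathrm{GL}_n$ over a field of characteristic~0. By Cassels' embedding theorem \cite{Cas}, the ring generated by the entries of its generators and their inverses embeds in $\Z_p$ for some odd prime~$p$. So a subgroup of finite index in $\Gam$ embeds in the kernel $U$ of $\mathrm{GL}_n(\Z_p)\to\mathrm{GL}_n(\F_p)$. This kernel is a uniform pro-$p$ group. Its completed group algebra $\F_p[[U]]$, which contains $\F_pU$, is therefore a Noetherian ring without zero divisors \cite[Chapters~5 and~7]{DDMS}. Such a ring embeds in its division ring of fractions.
\end{proof}

For these groups we can also say exactly when a regular map into $\HH$ exists.

\begin{cor}\label{corH}
A group $\Gam$ as in Theorem~\ref{thmgroups} admits a regular map into $\HH$ if and only if it is virtually free or quasi-isometric to $\HH$.
\end{cor}
\begin{proof}
Suppose that $\Gam$ admits such a map and is not quasi-isometric to $\HH$. Then $\asdim\Gam\leq1$ by Theorem~\ref{thmH}. By Lemmas~\ref{dim2} and~\ref{divring}, the subgroup $\Gam'$ of the previous proof has no one-ended free factor, and so it is free. Conversely, finitely generated virtually free groups embed quasi-isometrically in $\HH$, and quasi-isometric embeddings are regular.
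\end{proof}

MacManus \cite{Mac26} recently proved that an accessible, locally finite, quasi-transitive graph is almost planar as soon as it admits a Lipschitz, bounded-to-one map into a connected graph of bounded degree with no infinite complete minor. He deduced that finitely presented groups with such a map are virtually planar. The groups of Theorem~\ref{thmgroups} are accessible, and so we obtain:

\begin{cor}
If a group as in Theorem~\ref{thmgroups} admits a Lipschitz, bounded-to-one map into a connected graph of bounded degree with no infinite complete minor, then it is virtually planar. \qed
\end{cor}

\section{Further remarks}\label{secFR}

Theorem~\ref{mainthm} reduces the one-ended case of the $k$-planar conjecture to the following question, which our method does not reach, since there are no sheets to be stacked.

\begin{problem}
Is there a one-ended, locally finite, quasi-transitive graph of asymptotic dimension~$1$ that admits a regular map into $\HH$?
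\end{problem}

One-ended groups of dimension~1 do exist, the lamplighter group being an example. By Lemmas~\ref{dim2} and~\ref{divring}, a torsion-free example would have a group algebra that embeds in no division ring, whichever field is chosen.

\begin{problem}
Is every finitely generated torsion-free group of asymptotic dimension~$1$ free?
\end{problem}

By Corollary~\ref{coracc}, a positive answer would prove the $k$-planar conjecture for all torsion-free groups.

\medskip
Finally, Theorem~\ref{thmH} is of some interest even for planar groups. The free product of a hyperbolic surface group with $\Z$ has a planar Cayley graph, and it has asymptotic dimension~2, as $\HH$ does. Since it has infinitely many ends, our theorem shows that it admits no regular map into~$\HH$.

\end{document}
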